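\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\Large Projection Covariant Operations in Curved Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
Operations between convex bodies that commute with projections onto geodesics are classified on every connected Riemannian manifold that is not flat. Each of them is locally the convex hull of some of its arguments, and two or more arguments can take part precisely when the manifold is a surface or has constant curvature. No continuity is assumed. On the sphere and in hyperbolic space, the geodesics through just two points already force the classification, and one point is not enough. This sharpens a theorem of Besau and Schuster, whose assumption of proper values is also removed.
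\end{quote}

\section{Introduction}

The usefulness of Minkowski addition is closely tied to the fact that it commutes with orthogonal projections. Gardner, Hug, and Weil \bcite{GHW1} made this property, called projection covariance, the basis of an axiomatic theory. They described the projection covariant binary operations between convex bodies in $\R^n$ in terms of support functions and deduced a characterization of Minkowski addition. Operations with more arguments were treated in \bcite{GHW2}.

Besau and Schuster \bcite{BS} took up the same question on the sphere. They found that covariance with respect to the great subspheres through \emph{one} point admits as many operations as there are in $\R^n$. In contrast, their main theorem says that covariance at \emph{every} point leaves, up to sign, only the convex hull and the two operations that return one of the arguments. Their proof passes to $\R^n$ by the gnomonic projection. By Beltrami's theorem, charts of this kind exist only in constant curvature. Convexity in other Riemannian manifolds is known to behave quite differently (see, e.g., \bcite{KLLN,LP}).

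In this article we determine how much covariance, and how much of the geometry of the sphere, is responsible for this rigidity. First, we show that two points suffice, on the sphere as well as in hyperbolic space, for operations with any number of arguments. On the sphere, the values may be arbitrary closed convex sets. Our main result then shows that no symmetry of the space is needed: a single non-zero sectional curvature, anywhere on a connected Riemannian manifold, excludes all projection covariant operations other than convex hulls. Thus, a projection covariant analogue of the Minkowski mean $\frac12K+\frac12L$ exists exactly on flat manifolds.

\section{Statement of principal results}

Let $n\ge2$, $m\ge1$, and $[m]=\{1,\dots,m\}$. We write $\bK=(K_1,\dots,K_m)$ for an $m$-tuple of sets and put $K_I=\bigcup_{i\in I}K_i$ for $I\subseteq[m]$. Projections and inclusions of tuples are understood entrywise.

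For a subset $A$ of the unit sphere $\Sp^n\subset\R^{n+1}$, let $\operatorname{rad}A=\{0\}\cup\{\lambda x:\lambda>0,\,x\in A\}$. We denote by $\K(\Sp^n)$ the class of all closed, possibly empty, sets $A$ for which $\operatorname{rad}A$ is convex. The subclass $\K^p(\Sp^n)$ of \emph{proper convex bodies} consists of the non-empty members that lie in some open hemisphere $\Sp_u^+=\{x\in\Sp^n:u\cdot x>0\}$. If $V$ is a linear subspace, the projection of $A$ onto $S=V\cap\Sp^n$ is
\[A|S=\operatorname{cl}\big((\operatorname{rad}A)|V\big)\cap\Sp^n.\]
The closure is superfluous if $A$ is closed and misses $S^\circ=V^\perp\cap\Sp^n$.

For $E\subseteq\Sp^n$, let $\mathcal C_E^m$ be the set of $m$-tuples $\bK$ of proper convex bodies such that $\bK\subset\Sp_u^+$ for some $u\in E$. Given $u\in E$, we say that $F\colon\mathcal C_E^m\to\K(\Sp^n)$ is \emph{$u$-projection covariant} if
\begin{equation}\label{covS}
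F(\bK|S)=F(\bK)|S
\end{equation}
for all $\bK\subset\Sp_u^+$ and all great circles $S$ through $u$. In \bcite{BS}, this is required for great subspheres of all dimensions.

\begin{satz}\label{t1}
Suppose that $E\subseteq\Sp^n$ contains two linearly independent points. An operation $F\colon\mathcal C_E^m\to\K(\Sp^n)$ is $u$-projection covariant for all $u\in E$ if and only if there are $I^+,I^-\subseteq[m]$ such that
\begin{equation}\label{signed}
F(\bK)=\operatorname{cl}\conv\big(K_{I^+}\cup(-K_{I^-})\big),\qquad\bK\in\mathcal C_E^m.
\end{equation}
\end{satz}

The operation (\ref{signed}) has proper values precisely when exactly one of $I^+$, $I^-$ is empty. For $m=2$ and $E=\Sp^n$, this leaves $\pm K_1$, $\pm K_2$, and $\pm\conv(K_1\cup K_2)$, which is the main result of \bcite{BS} (Theorem 3 there).

\medskip

Now let $M$ be a connected smooth Riemannian manifold of dimension $n$, without boundary and not necessarily complete, with distance $d$. A \emph{convex body} in $M$ is a non-empty compact set any two points of which are joined by a unique shortest geodesic of $M$, lying in the set. If $A\neq\emptyset$ is contained in a convex body, then $\conv A$ is the smallest convex body containing $A$. In a \emph{Hadamard manifold}, that is, a complete, simply connected manifold of non-positive curvature, each point $x$ has a unique nearest point $x|\gamma$ on each complete geodesic $\gamma$. For hyperbolic space $\Hy^n$ we prove the following.

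\begin{satz}\label{t2}
Let $p,q\in\Hy^n$ be distinct. An $m$-ary operation $F$ on the convex bodies in $\Hy^n$ satisfies $F(\bK|\gamma)=F(\bK)|\gamma$ for all $\bK$ and all complete geodesics $\gamma$ through $p$ or $q$ if and only if there is a non-empty $I\subseteq[m]$ such that $F(\bK)=\conv K_I$ for all $\bK$.
\end{satz}

The assumptions on the points in both theorems are best possible.

\medskip

\noindent{\bf Example:} In the Klein model of $\Hy^n$ centered at $p$, the operation $\frac12K_1+\frac12K_2$ commutes with the projections onto all geodesics through $p$. If $\emptyset\ne E\subseteq\{u,-u\}$, the same formula in the gnomonic charts of $\Sp_{\pm u}^+$ gives an operation that is covariant at the points of $E$ but not of the form (\ref{signed}) (cf.\ Theorem 2 of \bcite{BS}).

\medskip

On a general manifold, projections exist only locally. For a unit vector $v\in T_pM$, let $\gamma_v(t)=\exp_p(tv)$. We call the open ball $B=B(p,r)$, $0<r\le\infty$, \emph{regular} if $\exp_p$ maps $\{|y|<r\}$ diffeomorphically onto $B$, if $d^2$ is smooth on $B\times B$, and if for all $x\in B$ and all unit $v\in T_pM$ the function $t\mapsto d(x,\gamma_v(t))^2$ has exactly one critical point $\tau_v(x)$ in $(-r,r)$, which is a non-degenerate minimum. We then put
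\[x|\gamma_v=\gamma_v(\tau_v(x)),\qquad x\in B.\]
Small balls, open hemispheres, and Hadamard manifolds ($r=\infty$) are regular.

\medskip

\noindent{\bf Definition} A \emph{local operation} $F$ on $M$ assigns convex bodies to certain $m$-tuples of convex bodies. It is \emph{projection covariant} if every point of $M$ has an open neighborhood $U$ for which there is an $r\in(0,\infty]$ with the following property. For each $p\in U$, the ball $B(p,r)$ is regular and contains $U$, and
\begin{equation}\label{cov}
F(\bK|\gamma_v)=F(\bK)|\gamma_v
\end{equation}
holds for all $\bK\subset U$ and all unit $v\in T_pM$. It is understood that both sides are defined; in particular, $F(\bK)\subset B(p,r)$. Two local operations are identified if they agree on all tuples in some neighborhood of each point.

\medskip

We can now state our main result.

\begin{satz}\label{t3}
Suppose that the curvature of $M$ does not vanish identically.
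\begin{enumerate}
\item[(a)] If $n=2$ or $M$ has constant curvature, then the projection covariant local operations on $M$ are exactly the $2^m-1$ operations $\bK\mapsto\conv K_I$, $\emptyset\ne I\subseteq[m]$.
\item[(b)] Otherwise, they are exactly the $m$ operations $\bK\mapsto K_i$, $i\in[m]$.
\end{enumerate}
If $M$ is a Hadamard manifold, then the same formulas, valid for all $\bK$, give exactly the operations on all convex bodies that commute with the projections onto all complete geodesics.
\end{satz}

On a flat manifold, the operations $(1-\lambda)K_1+\lambda K_2$, $0<\lambda<1$, formed in isometric charts, are well defined and projection covariant. Hence the curvature assumption cannot be dropped.

Finally, we consider operations between all proper convex bodies in $\Sp^n$. No continuity is needed if covariance is required whenever the projection is defined at every point of both bodies.

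\begin{satz}\label{t4}
An operation $*\colon\K^p(\Sp^n)\times\K^p(\Sp^n)\to\K^p(\Sp^n)$ satisfies $(K|S)*(L|S)=(K*L)|S$ for all $K,L$ and all great circles $S$ with $S^\circ\cap(K\cup L)=\emptyset$ if and only if it is one of the four operations $K$, $-K$, $L$, $-L$.
\end{satz}

Section 3 contains the facts about projections that we need. Theorem \ref{t1} is proved in Section 4 by linear algebra alone. In Section 5 we analyze covariance at one point of a manifold, and in Section 6 we deduce Theorems \ref{t2} and \ref{t3}. The last section is devoted to Theorem \ref{t4}.

\section{Background material from Riemannian geometry}

Our general references are \bcite{dC} for Riemannian geometry and \bcite{Sch} for convexity. We write $v\cdot w$ for the inner product of tangent vectors.

Call $B(p,r)$ \emph{strongly convex} if $\exp_p$ maps $\{|y|<r\}$ diffeomorphically onto it, any two of its points are joined by a unique shortest geodesic, which stays in the ball, and $d(x,y)^2$ is smooth for $x,y$ in the ball, with positive definite Hessian in $y$. This holds for all small $r$, locally uniformly in $p$, and for all $r$ in a Hadamard manifold.

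\begin{lem}\label{contract}
If $B(p,3r)$ is strongly convex, then $B(p,r)$ is regular, and $d(p,x|\gamma_v)<d(p,x)$ whenever $x\in B(p,r)$ and $x\ne x|\gamma_v$.
\end{lem}
\begin{pf}
We may assume that $r<\infty$. The function $d(x,\gamma_v(t))^2$ has positive second derivative on $(-3r,3r)$ and is larger at $\pm2r$ than at $0$. So it has exactly one critical point. Let $z$ be the corresponding point of $\gamma_v$. If $z\ne x$, the geodesic from $z$ to $x$ is orthogonal to $\gamma_v$. Along it, $d(p,\cdot)^2$ is strictly convex and has derivative zero at $z$. Hence $d(p,z)<d(p,x)<r$.
\end{pf}

Let $B(p,r)$ be regular. By the implicit function theorem, $\tau_v(x)$ is smooth in $(v,x)$. Near $p$, its level sets are formed by the short geodesics orthogonal to $\gamma_v$. The derivative of $d(\exp_py,\gamma_v(t))^2$ at $t=0$ is $-2\,v\cdot y$, and $\tau_v(\gamma_v(t))=t$. Therefore,
\begin{equation}\label{sign}
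\operatorname{sgn}\tau_v(\exp_py)=\operatorname{sgn}(v\cdot y),\qquad |y|<r,
\end{equation}
and
\begin{equation}\label{lin}
\tau_v(\exp_py)=v\cdot y+O(|y|^2),\qquad y\to0.
\end{equation}

\begin{lem}\label{box}
Let $B(p,r)$ be regular and let $e_1,\dots,e_n$ be an orthonormal basis of $T_pM$. There are $c,\delta>0$ such that
\[\max_k|\tau_{e_k}(x)|\ge c\min\{d(p,x),\delta\},\qquad x\in B(p,r).\]
\end{lem}
\begin{pf}
Write $x=\gamma_w(s)$ with $s=d(p,x)$, put $s'=\min\{s,\delta\}$, and choose $k$ with $|w\cdot e_k|\ge n^{-1/2}$. The metric is nearly Euclidean in small normal coordinates. So for suitable $c$ and $\delta$, the point $\gamma_w(s')$ has distance at most $(1-c)s'$ from $\gamma_{e_k}([-\delta,\delta])$. Thus $d(x,x|\gamma_{e_k})\le s-cs'$, and the triangle inequality gives $d(p,x|\gamma_{e_k})\ge cs'$.
\end{pf}

Curvature will enter our proofs when a geodesic is projected onto a nearby geodesic and back again.

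\begin{lem}\label{double}
Let $\sigma_\theta$ be a smooth family of unit speed geodesics with $\sigma_0=\gamma_v$ whose Jacobi field $J=\partial_\theta\sigma_\theta|_{\theta=0}$ is normal to $\gamma_v$. Then $\beta_\theta(t)=\tau_v(\gamma_v(t)|\sigma_\theta)$ is smooth near $(\theta,t)=(0,0)$ and, uniformly for small $t$,
\[\beta_\theta(t)=t-\theta^2Z_J(t)+O(|\theta|^3),\qquad\text{where }Z_J=J\cdot J'.\]
\end{lem}
\begin{pf}
Smoothness follows from the implicit function theorem. We use Fermi coordinates $(s,y)\in\R\times\R^{n-1}$ along $\gamma_v$, so that $\tau_v(s,y)=s$. As a function of $t$, the squared distance from $\gamma_v(t)$ to $(s,y)$ has a critical point at $t=s$ with value $|y|^2$. By Taylor's formula, it equals
\[|y|^2+(s-t)^2A(t,s,y),\]
where $A$ is smooth and $A(t,s,0)=1$. The geodesic $\sigma_\theta$ is the graph of a smooth function $y_\theta(s)=\theta J(s)+O(\theta^2)$. We substitute $y=y_\theta(s)$ and differentiate in $s$. At the critical point $s=\beta_\theta(t)$ this yields
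\[(s-t)(1+O(|\theta|))=-y_\theta(s)\cdot y_\theta'(s)=-\theta^2Z_J(s)+O(|\theta|^3).\]
Hence $s-t=O(\theta^2)$, and the claim follows.
\end{pf}

The next lemma is essentially Cartan's theorem on the axiom of planes \bcite{Car}. We recall the argument.

\begin{lem}\label{cartan}
If $|I|\ge2$, then $\bK\mapsto\conv K_I$ is projection covariant if and only if $n=2$ or $M$ has constant curvature. For a Hadamard manifold of this kind, one may take $U=M$ and $r=\infty$.
\end{lem}
\begin{pf}
Let $n=2$ or let the curvature be constant. We work in a sufficiently small ball, or in all of $M$ in the Hadamard case. The level sets of $\tau_v$ are geodesics or pieces of hyperplanes of the model space, so they contain the segment between any two of their points. Thus $\tau_v$ is monotone along segments, and every non-empty intersection of a convex body with a set $\tau_v^{-1}([a,b])$ is a convex body. It follows that $\tau_v(\conv K_I)$ is the smallest interval containing $\tau_v(K_I)$, which is (\ref{cov}).

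Conversely, let $n\ge3$ and assume covariance. If $x,y\in\Sigma=\tau_v^{-1}(0)$ are near $p$, then (\ref{cov}), applied to a tuple with $K_I=\{x,y\}$, shows that the segment from $x$ to $y$ lies in $\Sigma$. So the hypersurface $\Sigma$, whose tangent space at $p$ is $v^\perp$, is totally geodesic near $p$. The Codazzi equation gives $R(b,a)a\cdot v=0$ for all orthonormal $a,b,v\in T_pM$. Hence $R(\cdot,a)a$ is a multiple of the identity on $a^\perp$ for each $a$, so all sectional curvatures at $p$ agree. By Schur's theorem, the curvature is constant.
\end{pf}

\section{Two centers on the sphere}

For $A\subseteq\Sp^n$, let $A^*=\{v\in\R^{n+1}:v\cdot x\le0\text{ for all }x\in A\}$. This closed convex cone determines $A$ if $A\in\K(\Sp^n)$. For $S=V\cap\Sp^n$, we have
\begin{equation}\label{polar}
v\in(A|S)^*\iff v|V\in A^*.
\end{equation}
From now on, let $N=2m$ and $\one=(1,\dots,1)\in\R^N$.

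\medskip

\begin{pf}[Proof of Theorem \ref{t1}]
For the operation (\ref{signed}), the cone $F(\bK)^*$ is the intersection of the cones $K_i^*$, $i\in I^+$, and $-K_i^*$, $i\in I^-$. By (\ref{polar}), this operation satisfies (\ref{covS}), even for great subspheres of every dimension.

Conversely, let $F$ be $u$-projection covariant for all $u\in E$. Let $X$ be an $N\times(n+1)$ matrix such that $Xu$ has positive entries for some $u\in E$. We denote by $\bK(X)$ the tuple whose $i$th entry is the arc spanned by rows $2i-1$ and $2i$ of $X$, and put
\[\Gamma(X)=F(\bK(X))^*.\]
Note that $\Gamma(DX)=\Gamma(X)$ for every diagonal matrix $D$ with positive diagonal.

Let $u\in E$, $v\notin\R u$, $V=\spn\{u,v\}$, and $S=V\cap\Sp^n$. For $\xi\in\R^N$, there is a unique matrix $X_\xi$ with rows in $V$ such that $X_\xi u=\one$ and $X_\xi v=\xi$. Define
\[\Lambda(u,v)=\{\xi\in\R^N:v\in\Gamma(X_\xi)\}.\]
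If $X$ is any matrix with $Xu=\one$, then $\bK(X)|S=\bK(X_{Xv})$. So (\ref{covS}) and (\ref{polar}) give
\begin{equation}\label{test}
v\in\Gamma(X)\iff Xv\in\Lambda(u,v).
\end{equation}

We first show that, for fixed $u$, the set $\Lambda(u,v)$ depends only on $u\cdot v$. Suppose that $z|V=v$. Then $X_\xi z=\xi$. Moreover, $F(\bK(X_\xi))\subseteq S$ by (\ref{covS}), so $z\in\Gamma(X_\xi)$ if and only if $v\in\Gamma(X_\xi)$. By (\ref{test}), $\Lambda(u,z)=\Lambda(u,v)$. Now let $v'\notin\R u$ with $u\cdot v'=u\cdot v$. If $v'\notin V$, there is a $z$ with
\[z\cdot u=v\cdot u,\qquad z\cdot v=v\cdot v,\qquad z\cdot v'=v'\cdot v'.\]
Its projections onto $V$ and $\spn\{u,v'\}$ are $v$ and $v'$, whence $\Lambda(u,v)=\Lambda(u,v')$. If $v'\in V$, we compare both vectors with $v+e$, where $0\ne e\in V^\perp$. Thus we may write $\Lambda(u,v)=\Lambda_u(u\cdot v)$.

Next, we use the second center. Let $u,u'\in E$ be linearly independent and let $a,a'\in\R$. Since $n\ge2$, there is a $v\notin\spn\{u,u'\}$ with $u\cdot v=a$ and $u'\cdot v=a'$. Given $\xi$ and a positive diagonal matrix $D$, choose $X$ with $Xu=\one$, $DXu'=\one$, and $Xv=\xi$. By (\ref{test}),
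\[\xi\in\Lambda_u(a)\iff v\in\Gamma(X)=\Gamma(DX)\iff D\xi\in\Lambda_{u'}(a').\]
Each point of $E$ is linearly independent of $u$ or of $u'$. Hence the sets $\Lambda_u(a)$, $u\in E$, $a\in\R$, all coincide with one set $\Lambda$, and $D\Lambda=\Lambda$ for all $D$.

To determine $\Lambda$, let $u\in E$ and let $u,v,w$ be linearly independent. Given $\xi,\eta\in\R^N$, choose $X$ with $Xu=\one$, $Xv=\xi$, and $Xw=\eta$. Then
\[\{t\in\R:\xi+t\eta\in\Lambda\}=\{t\in\R:v+tw\in\Gamma(X)\}\]
is closed and convex. Also $0\in\Lambda$, as we see from (\ref{test}) applied to $X_\xi$ and a non-zero vector of $V^\perp$. So $\Lambda$ is a convex cone that meets every line in a closed set. If $\xi\in\Lambda$, then $\xi_je_j+t(\xi-\xi_je_j)\in\Lambda$ for all $t>0$, and hence $\xi_je_j\in\Lambda$. Consequently,
\[\Lambda=\Lambda^1\times\dots\times\Lambda^N,\qquad\Lambda^j\in\big\{\{0\},\,(-\infty,0],\,[0,\infty),\,\R\big\}.\]
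Interchanging rows $2i-1$ and $2i$ does not change $\bK(X)$, so $\Lambda^{2i-1}=\Lambda^{2i}$.

Let $F_0$ be the operation (\ref{signed}) with $I^\pm=\{i:\pm1\notin\Lambda^{2i}\}$. If $u\in E$ and $Xu=\one$, then by (\ref{test}) the cones $\Gamma(X)$ and $F_0(\bK(X))^*$ agree outside $\R u$. If the rows of $X$ lie in a plane $V\ni u$, both cones are invariant under translation by $V^\perp\ne\{0\}$, so they are equal. For any $\bK\subset\Sp_u^+$ and any great circle $S$ through $u$, we obtain
\[F(\bK)|S=F(\bK|S)=F_0(\bK|S)=F_0(\bK)|S.\]
Since every vector lies in a plane containing $u$, (\ref{polar}) yields $F(\bK)=F_0(\bK)$.
\end{pf}

\section{Auxiliary results}

In this section we fix $p\in M$, a regular ball $B(p,r)$, and an open set $U$ with $p\in U\subseteq B(p,r)$. We assume that (\ref{cov}) holds for all $\bK\subset U$ and all unit $v\in T_pM$. For orthonormal $v,w\in T_pM$, we write $v_\theta=v\cos\theta+w\sin\theta$.

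Our aim is to encode $F$ by a sublinear function. The plan is that of Gardner, Hug, and Weil \bcite{GHW1} in $\R^n$: restrict $F$ to segments, obtain homogeneity by projecting between lines, and obtain convexity from suitable test bodies. On a manifold, the identities behind this plan hold only approximately. We must therefore first show that covariance forces some regularity.

\begin{lem}\label{cont}
If $K_i\to\{p\}$ for all $i$ in the Hausdorff metric, then $F(\bK)\to\{p\}$.
\end{lem}
\begin{pf}
Call $A\subseteq[m]$ \emph{tame} if the claim holds for tuples with $K_i=\{p\}$ for all $i\notin A$. By (\ref{cov}) and Lemma \ref{box}, it suffices to verify tameness, for each fixed $v$, for tuples of segments of $\gamma_v$.

We first show that $\{i\}$ is tame. Let $G(K)$ be the value of $F$ at the tuple with $i$th entry $K$ and all other entries $\{p\}$. Fix a unit vector $w\perp v$, let $\pi_\theta$ be the projection onto $\gamma_{v_\theta}$, and put
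\[\Pi_{\theta,\psi}=\pi_0\,\pi_\psi\,\pi_0\,\pi_{\theta/3}\,\pi_{2\theta/3}\,\pi_\theta,\qquad(\theta,\psi)\in Q=[0,\pi]\times[0,\tfrac\pi2].\]
Let $q=\gamma_v(s)$, $s>0$, and let $L$ be a non-degenerate geodesic segment issuing from $q$ in the direction $(d\exp_p)_{sv}w$, which is orthogonal to $\gamma_v$. We take $L$ so close to $p$ that (\ref{cov}) applies to all its successive projections. Then
\begin{equation}\label{GL}
G(\Pi_{\theta,\psi}L)=\Pi_{\theta,\psi}G(L).
\end{equation}
Writing $\Pi_{\theta,\psi}L=\gamma_v([a,b])$, we obtain a continuous map $\Psi(\theta,\psi)=(a,b)$ from $Q$ to the half-plane $H=\{a\le b\}$.

We have $\pi_0L=\pi_\pi L=\{q\}$. By (\ref{sign}), $\pi_\theta L\ne\{p\}$ for all $\theta$: for $\theta\ne\pi/2$ because $q\in L$, and for $\theta=\pi/2$ by the choice of the direction of $L$. Also by (\ref{sign}), projection between geodesics through $p$ whose directions form an acute angle preserves the sign of the parameter. It follows that $\Psi(\theta,\psi)=0$ if and only if $\psi=\pi/2$, that $\Psi(0,\cdot)$ takes values in the ray $\{(t,t):t\ge0\}$, and that $\Psi(\pi,\cdot)$ takes values in the opposite ray.

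Thus the loop $\Psi|_{\partial Q}$ leaves $0$ within one ray of $\partial H$, passes to the other ray within $H\setminus\{0\}$, and returns within that ray. It has winding number $\pm1$ about all interior points of $H$ close to $0$. So the compact set $\Psi(Q)$ contains a neighborhood of $0$ in $H$. If $(a,b)=\Psi(\theta,\psi)\to0$, then $\psi\to\pi/2$ by compactness. Since $\Pi_{\theta,\pi/2}\equiv p$, the maps $\Pi_{\theta,\psi}$ then tend to $p$ uniformly on the fixed compact set $G(L)\subset B(p,r)$. By (\ref{GL}), $G(\gamma_v([a,b]))\to\{p\}$.

It remains to show that the union of disjoint tame sets $A$, $A'$ is tame. Choose an orthonormal basis with $v=(e_1+e_2)/\sqrt2$. Let $\bK$ be a tuple in $\gamma_v$ close to $p$ with $K_i=\{p\}$ for $i\notin A\cup A'$. By (\ref{lin}), $\bK=\bL|\gamma_v$, where $L_i$ is a segment of $\gamma_{e_1}$ for $i\in A$, a segment of $\gamma_{e_2}$ for $i\in A'$, and $\{p\}$ otherwise, and where $\bL$ tends to $p$ with $\bK$. For each $k$, the entries of $\bL|\gamma_{e_k}$ different from $\{p\}$ have their indices all in $A$ or all in $A'$. Hence $F(\bL)|\gamma_{e_k}\to\{p\}$. By Lemma \ref{box}, $F(\bL)\to\{p\}$, and so $F(\bK)=F(\bL)|\gamma_v\to\{p\}$.
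\end{pf}

We write $[a,b]$ for the interval between $a$ and $b$, in either order. For small $x\in\R^N$, let $\bK^v(x)$ be the tuple with entries $\gamma_v([x_{2i-1},x_{2i}])$. By (\ref{cov}), $F(\bK^v(x))$ lies in $\gamma_v$. We define
\[f_v(x)=\max\tau_v\big(F(\bK^v(x))\big).\]
This function is symmetric in $x_{2i-1}$ and $x_{2i}$ for each $i$, and $f_v(0)=0$.

To compare different values of $f_v$, we use oblique projections. For $|\theta|\le\pi/4$, the maps $\tau_{v_\theta}\circ\gamma_v$ are increasing diffeomorphisms near $0$, by (\ref{lin}). Hence
\[T_\theta=(\tau_{v_\theta}\circ\gamma_v)^{-1}\circ\tau_{v_\theta}\]
is defined on a fixed neighborhood of $p$ and is smooth in all variables. We have $T_0=\tau_v$, $T_\theta(\gamma_v(t))=t$, and
\begin{equation}\label{Tlin}
T_\theta(\exp_py)=v\cdot y+(w\cdot y)\tan\theta+O(|y|^2).
\end{equation}
For all $\bK$ in a fixed small neighborhood of $p$,
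\begin{equation}\label{oblique}
\max T_\theta(F(\bK))=f_v(x)\qquad\text{if }T_\theta(K_i)=[x_{2i-1},x_{2i}]\text{ for all }i.
\end{equation}
Indeed, $\bK$ and $\bK^v(x)$ have the same projection onto $\gamma_{v_\theta}$. By (\ref{cov}), so do their images under $F$, and these are close to $p$ by Lemma \ref{cont}.

\begin{lem}\label{lip}
The function $f_v$ is Lipschitz near $0$. Moreover, there is a constant $C$ such that $\bK\subset B(p,\lambda)$ implies $F(\bK)\subset B(p,C\lambda)$ for all small $\lambda>0$.
\end{lem}
\begin{pf}
Extend $w$ to a parallel field along $\gamma_v$ and let
\[P(a,s,z)=\exp_{\gamma_v(a)}\big(s\,\gamma_v'(a)+z\,w(a)\big).\]
The function $T_0P-a$ vanishes for $s=0$, and $T_\theta P-T_0P$ vanishes both for $\theta=0$ and for $z=0$. Therefore,
\[T_\theta P(a,s,z)=a+s\,g_1(a,s,z)+\theta z\,g_2(\theta,a,s,z)\]
with smooth $g_1,g_2$, which equal $1$ at the origin by (\ref{Tlin}). Fix $\rho\in(0,\pi/4)$ so small that (\ref{oblique}) applies to all tuples below and that, for $|\theta|,|a|,|s|,|z|\le\rho$, the functions $t\mapsto tg_1(a,ts,tz)$ and $t\mapsto tg_2(\theta,a,ts,tz)$ have derivative at least $\frac12$ on $[0,1]$. In particular, $g_1,g_2\ge\frac12$ in this range.

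Let $a\le b\le b'$ lie in $[-\rho^2/4,\rho^2/4]$. By the intermediate value theorem, we can choose first $s\in[0,\rho]$ and then $\theta\in[0,\rho]$ with
\[s\,g_1(a,s,\rho)=b-a,\qquad\theta\rho\,g_2(\theta,a,s,\rho)=b'-b.\]
Then $\theta\le2(b'-b)/\rho$. Both $T_0$ and $T_\theta$ are non-decreasing along the geodesic segment $L=\{P(a,ts,t\rho):0\le t\le1\}$, so $T_0(L)=[a,b]$ and $T_\theta(L)=[a,b']$. We apply (\ref{oblique}) with the angles $0$ and $\theta$ to a tuple whose $i$th entry is $L$ and whose other entries are arbitrary segments of $\gamma_v([-\rho^2/4,\rho^2/4])$. As $|T_\theta-T_0|\le C'\theta$ near $p$ for some constant $C'$, we get
\[|f_v(\dots,a,b',\dots)-f_v(\dots,a,b,\dots)|\le\frac{2C'}{\rho}\,|b'-b|.\]
The case $b'\le b\le a$ is the same, with $(-s,-\rho)$ in place of $(s,\rho)$. If $a$ lies between $b$ and $b'$, we combine the two cases. By its symmetry, $f_v$ is thus uniformly Lipschitz in each variable on a cube around $0$.

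For $\bK\subset B(p,\lambda)$, we now have $\max\tau_v(F(\bK))=O(\lambda)$ for $v=\pm e_1,\dots,\pm e_n$. Since $\tau_{-v}=-\tau_v$, the second claim follows from Lemma \ref{box}.
\end{pf}

In what follows, functions of one variable act on vectors coordinatewise. We call a normal Jacobi field $J$ along $\gamma_v$ \emph{admissible} if it comes from a family $\sigma_\theta$ as in Lemma \ref{double} such that $F$ commutes with the projection onto $\sigma_\theta$ for all small $\theta$ and all tuples in a fixed neighborhood of $p$. Since $\beta_\theta$ is increasing near $0$, we then have, for small $\theta$ and $x$,
\begin{equation}\label{commute}
f_v(\beta_\theta(x))=\beta_\theta(f_v(x)).
\end{equation}

The field $J_1$ with $J_1(0)=0$ and $J_1'(0)=w$ is always admissible, because it comes from $\sigma_\theta=\gamma_{v_\theta}$. Let $\kappa$ be the sectional curvature of $\spn\{v,w\}$. The Jacobi equation gives $Z_{J_1}(t)=t-\frac23\kappa t^3+O(t^4)$. Hence
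\begin{equation}\label{phi}
\varphi(t)=t\exp\int_0^t\Big(\frac1{Z_{J_1}(s)}-\frac1s\Big)\,ds=t+\frac\kappa3t^3+O(t^4)
\end{equation}
is a smooth diffeomorphism near $0$ with $\varphi'Z_{J_1}=\varphi$. On $\Sp^n$ we have $\varphi=\tan$, so $\varphi$ is a substitute for the gnomonic projection along a single geodesic. For a normal Jacobi field $J$, put $Y_J=(\varphi'Z_J)\circ\varphi^{-1}$. By Lemma \ref{double},
\begin{equation}\label{conj}
(\varphi\circ\beta_\theta\circ\varphi^{-1})(t)=t-\theta^2Y_J(t)+O(|\theta|^3).
\end{equation}

\begin{prop}\label{tangent}
The limit $h_p(x)=\lim_{\lambda\to0^+}f_v(\lambda x)/\lambda$ exists for all $x\in\R^N$, is independent of $v$, and is a sublinear function of $x$. For every admissible $J$ and every small $\xi$ at which $h_p$ is differentiable, $Y=Y_J$ satisfies
\begin{equation}\label{pde}
\sum_{j=1}^N\partial_jh_p(\xi)\,Y(\xi_j)=Y(h_p(\xi)).
\end{equation}
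\end{prop}
\begin{pf}
The function $g=\varphi\circ f_v\circ\varphi^{-1}$ is Lipschitz near $0$. Since $Y_{J_1}(t)=t$, (\ref{commute}) and (\ref{conj}) give
\[g((1-\theta^2)\xi)=(1-\theta^2)g(\xi)+O(|\theta|^3)\]
for all $\xi$ in a small cube. So the locally Lipschitz function $\lambda\mapsto g(\lambda\xi)/\lambda$ has left derivative zero on $(0,1]$ and is constant. Thus $g$ agrees near $0$ with a positively $1$-homogeneous Lipschitz function $h$ on $\R^N$. As $\varphi'(0)=1$, the limit exists and equals $h$. For admissible $J$, the function $h$ commutes near $0$ with the maps (\ref{conj}), and comparing the terms of order $\theta^2$ yields (\ref{pde}).

To prove convexity, let $\xi,\eta\in\R^N$ and let $K_i$ be the geodesic segment between the points $\exp_p\lambda(\xi_jv+\eta_jw)$, $j=2i-1,2i$. In normal coordinates, it has Hausdorff distance $O(\lambda^2)$ from the straight segment with the same endpoints. By (\ref{Tlin}), (\ref{oblique}), and Lemma \ref{lip},
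\[\max T_\theta(F(\bK))=f_v\big(\lambda(\xi+\eta\tan\theta)\big)+O(\lambda^2).\]
Moreover, $F(\bK)$ lies within distance $O(\lambda)$ of $p$, so $2T_0=T_{\pi/4}+T_{-\pi/4}+O(\lambda^2)$ on $F(\bK)$. Taking maxima, dividing by $\lambda$, and letting $\lambda\to0$, we obtain $2h(\xi)\le h(\xi+\eta)+h(\xi-\eta)$. Being continuous, $h$ is convex.

Finally, let $v'\in T_pM$ be a unit vector with $v\cdot v'>0$. Then $\alpha=\tau_{v'}\circ\gamma_v$ satisfies $\alpha(0)=0$ and $\alpha'(0)>0$, and (\ref{cov}) gives
\begin{equation}\label{transfer}
f_{v'}(\alpha(x))=\alpha(f_v(x))
\end{equation}
for small $x$. Since $f_{v'}$ is Lipschitz, the limits for $v$ and $v'$ coincide. As the unit sphere of $T_pM$ is connected, the limit does not depend on $v$.
\end{pf}

The next lemma is the source of the rigidity. Its point is that a quadratic term in $Y$ forces a variance to vanish.

\begin{lem}\label{variance}
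Suppose that (\ref{pde}) holds at all small points of differentiability of $h_p$ for some smooth function $Y$ with $Y(0)\ne0$ and $Y''(0)\ne0$. Then there is a non-empty $I\subseteq[m]$ such that $h_p$ equals
\[h_I(\xi)=\max_{i\in I}\max\{\xi_{2i-1},\xi_{2i}\}.\]
\end{lem}
\begin{pf}
The function $h_p$ is the support function of a compact convex set $W\subset\R^N$. If it is differentiable at $\xi$, then $\mu=\nabla h_p(\xi)$ lies in $W$, satisfies $\mu\cdot\xi=h_p(\xi)$, and is also the gradient at $\lambda\xi$ for $\lambda>0$. We apply (\ref{pde}) at $\lambda\xi$ and compare the coefficients of $\lambda^0$ and $\lambda^2$:
\begin{equation}\label{var}
\sum_j\mu_j=1,\qquad\sum_j\mu_j\xi_j^2=\Big(\sum_j\mu_j\xi_j\Big)^2.
\end{equation}
Points of differentiability are dense. Letting them tend to $-e_k$, we find $\mu\in W$ with $-\mu_k=h_p(-e_k)$ and $\mu_k=\mu_k^2$. Hence $h_p(-e_k)\le0$ for all $k$, that is, $W\subseteq[0,\infty)^N$.

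Now (\ref{var}) says that $\mu$ is a probability vector under which the coordinates of $\xi$ have variance zero. If these coordinates are pairwise distinct, then $\mu=e_j$ for some $j$. Therefore $A=\{j:e_j\in W\}$ is non-empty, and $h_p(\xi)=\max_{j\in A}\xi_j$ on a dense set, hence everywhere. By the symmetry of $f_v$, we have $2i-1\in A$ if and only if $2i\in A$.
\end{pf}

Our last lemma passes from the limit $h_p$ back to bodies of a definite size.

\begin{lem}\label{shrink}
Suppose that $h_p=h_I$, that $R\le r$, that $B(p,3R)$ is strongly convex, and that $B(p,R)\subseteq U$. If $\bK$ and $F(\bK)$ lie in $B(p,R)$, then
\begin{equation}\label{support}
\max\tau_v(F(\bK))=\max\tau_v(K_I)
\end{equation}
for all unit $v\in T_pM$.
\end{lem}
\begin{pf}
Since $\varphi$ is increasing, $f_v=\varphi^{-1}\circ h_I\circ\varphi=h_I$ near $0$. Choose $R'<R$ such that $\bK$ and $F(\bK)$ lie in $B(p,R')$, and let $\beta(t)=\tau_v(\gamma_v(t)|\gamma_{v_\theta})$. For small $\theta\ne0$, the map $\beta$ is $C^1$-close to the identity on $[-R',R']$ and hence strictly increasing there. By Lemma \ref{contract}, $|\beta(t)|<|t|$ for $t\ne0$. So its iterates $\beta^k$ map $[-R',R']$ into itself and tend to $0$.

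Write $\bK|\gamma_v=\bK^v(x)$. By Lemma \ref{contract}, the coordinates of $x$ and the set $\tau_v(F(\bK))$ lie in $[-R',R']$, and all successive projections stay in $U$. For large $k$, repeated use of (\ref{cov}) gives
\[\beta^k\big(\max\tau_v(F(\bK))\big)=f_v(\beta^k(x))=h_I(\beta^k(x))=\beta^k(h_I(x)).\]
Since $\beta^k$ is injective and $h_I(x)=\max\tau_v(K_I)$, the claim follows.
\end{pf}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

To apply Lemma \ref{variance}, we need admissible Jacobi fields that do not vanish at $p$. These are supplied by covariance at other points. This step is an infinitesimal counterpart of the change of center along a great circle used in \bcite{BS}.

\medskip

\begin{pf}[Proof of Theorem \ref{t2}]
The operations $\conv K_I$ are covariant by Lemma \ref{cartan}. For the converse, we apply Section 5 at $p$ with $U=\Hy^n$ and $r=\infty$. Let $q=\gamma_v(s)$, $s>0$, and let $w$ be a parallel unit normal field along $\gamma_v$. Then $J_1(t)=\sinh(t)\,w$ and $\varphi=\tanh$. Rotating $\gamma_v$ about $q$ shows that $J(t)=\sinh(t-s)\,w$ is admissible. We have $Z_J(t)=\frac12\sinh(2t-2s)$, and thus
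\[Y_J(t)=t\cosh2s-\tfrac12(1+t^2)\sinh2s.\]
By Proposition \ref{tangent} and Lemma \ref{variance}, $h_p=h_I$ for some non-empty $I$. By Lemma \ref{shrink}, (\ref{support}) holds for all $\bK$ and all unit $v\in T_pM$. In the Klein model centered at $p$, we have $\tanh\tau_v(x)=v\cdot x$. So $F(\bK)$ and $\conv K_I$ are Euclidean convex bodies with the same support function.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t3}]
The operations $\bK\mapsto K_i$ are clearly covariant. In view of Lemma \ref{cartan}, it therefore suffices to show that a projection covariant $F$ is of the form $\conv K_I$. The results of Section 5 apply at every point of $M$. Moreover, all normal Jacobi fields are admissible, since $\sigma_\theta(0)\in U$ for small $\theta$.

We first show that $h_p$ does not depend on $p$. Let $q\ne p$ be close to $p$. Choose a unit vector $v'\in T_qM$ orthogonal to the segment from $q$ to $p$, and let $v\in T_pM$ be its parallel translate along this segment. Then $\alpha=\tau_{v'}\circ\gamma_v$ satisfies $\alpha(0)=0$. By the implicit function theorem, $\tau_{v'}$ depends smoothly on $v'$ in the unit tangent bundle, so $\alpha'(0)\to1$ as $q\to p$. For $q$ close enough to $p$, covariance at $q$ gives (\ref{transfer}), and $h_q=h_p$ follows as before. Since $M$ is connected, all the functions $h_p$ coincide.

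Next, choose $p$ and orthonormal $v,w\in T_pM$ with sectional curvature $\kappa\ne0$. Let $J_0$ be the Jacobi field along $\gamma_v$ with $J_0(0)=w$ and $J_0'(0)=0$. If $\mathcal R$ denotes the Jacobi operator of $v$, so that $\mathcal Rw\cdot w=\kappa$, then in a parallel frame
\[J_0(t)=w-\tfrac12t^2\mathcal Rw+O(|t|^3),\qquad J_1(t)=tw-\tfrac16t^3\mathcal Rw+O(t^4).\]
Hence
\[\tfrac12\big(Z_{J_0+J_1}-Z_{J_0-J_1}\big)=(J_0\cdot J_1)'=1-2\kappa t^2+O(|t|^3).\]
Equation (\ref{pde}) is linear in $Y$, so it holds for $Y=\frac12(Y_{J_0+J_1}-Y_{J_0-J_1})$. By (\ref{phi}),
\[Y(t)=1-\kappa t^2+O(|t|^3).\]
Lemma \ref{variance} now provides a non-empty $I$ with $h_p=h_I$. By the previous paragraph, this holds at every point of $M$.

It remains to recover $F$. Let $o\in M$, with $U$ and $r$ as in the definition of covariance. Choose $\rho>0$ such that $2\rho\le r$, $B(o,3\rho)\subseteq U$, and $B(p,6\rho)$ is strongly convex for all $p\in B(o,\rho)$. We claim that
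\begin{equation}\label{final}
F(\bK)=\conv K_I\qquad\text{whenever $\bK$ and $F(\bK)$ lie in }B(o,\rho).
\end{equation}
By Lemma \ref{shrink} with $R=2\rho$, (\ref{support}) holds for all unit vectors $v$ based at points of $B(o,\rho)$.

Let $C\subset B(o,\rho)$ be a convex body and let $x\in B(o,\rho)\setminus C$. Let $p$ be a point of $C$ nearest to $x$ and let $v\in T_pM$ point towards $x$. By the first variation formula, $v\cdot\exp_p^{-1}z\le0$ for all $z\in C$. Thus (\ref{sign}) gives $\max\tau_v(C)=0<\tau_v(x)$. Together with (\ref{support}), this shows that
\[F(\bK)\subseteq C\iff K_I\subseteq C.\]
Taking first $C=F(\bK)$ and then $C=\conv K_I$ proves (\ref{final}).

By Lemma \ref{cont}, (\ref{final}) applies to all $\bK$ in some neighborhood of $o$. This proves (a) and (b). In the global statement for Hadamard manifolds, we have $U=M$ and $r=\infty$, and $\rho$ may be arbitrarily large. So (\ref{final}) applies to every $\bK$.
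\end{pf}

\section{Operations between all proper convex bodies}

Theorem 1 in the arXiv version of \bcite{BS} states the conclusion of Theorem \ref{t4} for continuous operations that are $u$-projection covariant for all $u$. This kind of covariance constrains only pairs in a common open hemisphere, so that statement has to be restricted to the closure of the set of such pairs. Indeed, if $\vartheta_t$ is the rotation by the angle $t$ in a fixed plane, then $K*L=\vartheta_{\operatorname{vol}(K\cap(-L))}K$ is continuous and equals $K$ on these pairs, but not on all pairs. The covariance assumed in Theorem \ref{t4} reaches every pair.

\medskip

\begin{pf}[Proof of Theorem \ref{t4}]
If a proper convex body misses $S^\circ$, its projection onto $S$ is proper. So the condition makes sense, and the four operations satisfy it.

Conversely, by Theorem \ref{t1}, $*$ is given by (\ref{signed}) on $\mathcal C^2_{\Sp^n}$. Let $S$ be a great circle and $e\in S^\circ$. A proper arc of $S$ with endpoints $x,y$ is the projection of the arc spanned by $x+e$ and $y+e$, which lies in $\Sp_e^+$ and misses $S^\circ$. Hence (\ref{signed}) holds for all pairs of proper arcs of $S$. Since $\{x\}*\{x\}$ and $\{x\}*\{-x\}$ are proper, $|I^+|+|I^-|=1$. After changing the sign or the order of the arguments, we may assume that $I^+=\{1\}$. Then, for all $K$ and $L$,
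\begin{equation}\label{last}
(K*L)|S=K|S\qquad\text{whenever }S^\circ\cap(K\cup L)=\emptyset.
\end{equation}

Suppose that $v\in\Sp^n$ and that $v^\perp$ meets $K$ in at most one point. The set of $u$ with $L\subset\Sp_u^+$ is open and non-empty. So it contains a $u\ne\pm v$ that is not orthogonal to this point, if there is one. Then (\ref{last}) applies to the great circle $S$ through $u$ and $v$.

In particular, by (\ref{polar}), every $v$ that is strictly negative on $K$ belongs to $(K*L)^*$. Such vectors are dense in $K^*$, so $K*L\subseteq K$. Now let $x$ be an exposed point of $K$, say $K\cap v^\perp=\{x\}$. Since $K*L$ is compact and misses $S^\circ$, (\ref{last}) shows that $K*L$ meets $v^\perp$. Thus $x\in K*L$. By Straszewicz's theorem (see \bcite{Sch}), applied in a gnomonic chart, $K$ is the closed convex hull of its exposed points. Hence $K*L=K$.
\end{pf}

\end{document}
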